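# Loop Groups and the Convergence of Discrete KdV Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loop group methods produce integrable lattice equations whose formal continuum limits are the flows of the KdV hierarchy. It is proved here that their solutions converge. The result covers every flow and every consistent time step, including Schiff's full lattice KdV. On a fine enough mesh the lattice Cauchy problem has a unique global solution, which converges in $H^s(\mathbb R)$, $-1\le s\le0$, for all data in that space. No relation between the space and time steps is needed, and for KdV the exponent $-1$ is optimal. The proof uses a uniqueness theorem for a Birkhoff factorization across the spectrum, and no dispersive estimates. It also extends the hierarchy on $H^{-1}$ to all odd entire dispersion relations.

## 1 Introduction

A lattice equation may reduce to a PDE under Taylor expansion and still have solutions that become singular, or that fail to approach those of the PDE. This paper shows that neither happens for a large class of loop group discretizations of the KdV hierarchy, even for very rough data.

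Let $\Lambda=\begin{pmatrix}0&1\\ \lambda&0\end{pmatrix}$, $\lambda=z^2$, and let $\omega$ be a real odd polynomial. Birkhoff factorization turns the system $U_x=\Lambda U$, $U_t=\omega(\Lambda)U$ into an equation of the KdV hierarchy for a field $u=b_x$ [1, 3]. The $N$th flow has $\omega=z^N$, and $N=3$ gives $u_t=\frac14u_{xxx}+3uu_x$. Schiff [1] applied the same factorization to difference equations such as
$$U_{n+1,m}=(I+h\Lambda)U_{n,m},\qquad U_{n,m+1}=g(\Lambda)U_{n,m}.\tag{1}$$
For $g=1+kz$ he recovered the lattice KdV equation [2]. His main result is that $g=1+kz^3$ gives an integrable system, *full lattice KdV*, whose formal limit is potential KdV and which has solitons of every speed when $h^3<k$. He did not treat the Cauchy problem or the convergence of its solutions.

Call a real polynomial $g$ *admissible* if $g(0)=1$ and $g$ has no imaginary zeros. (A pair of imaginary zeros would only multiply $g(\Lambda)$ by a scalar.) Write $g=\prod_{i=1}^d(1+z/q_i)$, in a fixed order with conjugate factors adjacent. A time step of the lattice system belonging to (1) consists of $d$ successive lattice KdV steps from a row $b$ to a row $\tilde b$, one for each $q=q_i$:
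$$\begin{gathered}(h^{-1}-q+\tilde b_n-b_{n+1})(h^{-1}+q+b_n-\tilde b_{n+1})=h^{-2}-q^2,\\ \tilde b_n-b_{n+1}\to0,\qquad b_n-\tilde b_{n+1}\to0\qquad(|n|\to\infty).\end{gathered}\tag{2}$$
The intermediate rows are auxiliary fields and may be complex. Section 4 identifies the case $g=1+kz^3$ with full lattice KdV.

Let $\mathcal O$ be the additive group of odd entire functions that are real on $\mathbb R$, with locally uniform convergence. Put
$$\Omega_g(z)=\tfrac12\log\frac{g(z)}{g(-z)}=\sum_i\tanh^{-1}(z/q_i).$$
An admissible family $g_k$ is *consistent* with $\omega\in\mathcal O$ if, as $k\to0$, its zeros tend to infinity and $k^{-1}\Omega_{g_k}\to\omega$ locally uniformly. For polynomial $\omega$ one can take $g_k=P(k\omega(z))$, where $P(x)=1+x+\cdots$ is any admissible polynomial.

A sequence $f_n$ will be identified with the step function equal to $f_n$ on $[nh,(n+1)h)$. The potential of a row is $u_n=(b_{n+1}-b_{n-1})/2h$, and $u^{h,k}(t)$ denotes the potential of row $m=\lfloor t/k\rfloor$. Data are real, and the potentials of initial rows are square summable.

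**Theorem 1.1:** There is a jointly continuous action $(\Omega,u)\mapsto S_\Omega u$ of $\mathcal O$ on $H^{-1}(\mathbb R)$ with the following properties.

(a) If $\omega$ is a polynomial, every Schwartz solution of the corresponding equation of the hierarchy satisfies $u(t)=S_{t\omega}u(0)$.

(b) Let $g_k$ be consistent with $\omega\in\mathcal O$ and let $-1\le s\le0$. Suppose the potentials of the initial rows converge to $u_0$ in $H^s$ as $h\to0$. Then for all sufficiently small $h$ and $k$ the lattice system has exactly one solution $b_{n,m}$, $m\in\mathbb Z$, with the given initial row. It is real, and for every $T$
$$\lim_{(h,k)\to(0,0)}\ \sup_{|t|\le T}\|u^{h,k}(t)-S_{t\omega}u_0\|_{H^s}=0.$$

Thus *for these schemes consistency alone implies convergence, for every flow of the hierarchy.*

Sections 2 and 3 develop the spectral theory of a single row. Section 4 solves the lattice Cauchy problem. Section 5 proves the uniqueness theorem that identifies the limit, and section 6 completes the proof.

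The closest earlier work is as follows. Well-posedness in $H^{-1}(\mathbb R)$ is due to Killip and Vişan [4] for KdV, to Bringmann, Killip and Vişan [5] for the fifth order flow, and to Klaus, Koch and Liu [6] for the whole hierarchy. The last two proofs depend on local smoothing. By (a) and density, $S_{tz^N}$ is their flow up to normalization, although their theorems are not used here.

The published rough-data convergence theorems for the hierarchy that I know concern only the third order equation. Holden, Koley and Risebro [7] treat $L^2$ data. Cao, Li, Wu and Yao [8] obtain rates on the circle for $s>-\frac12$. Koch and Liu [9] obtain KdV from the FPU and Toda lattices, for $s>-\frac34$ on short time intervals and for $s=0$ on arbitrary ones. For the Ablowitz–Ladik limit to NLS in $L^2$, see [10].

Several ideas are borrowed. The Miura variable is used as in [6]. Group actions on Weyl functions, and entire transfer matrices, appear in the work of Kotani [11] and of Ong and Remling [12]. The function $J_n$ of section 3 is modelled on the sum rules of Killip and Simon [13]. The Liouville argument in section 5 adapts Bennewitz's proof of the Borg–Marchenko theorem [14].

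## 2 Rows, the Miura map and Weyl functions

Fix $\kappa\ge1$ and assume $h\kappa\le\frac12$. Write $\|\cdot\|$ for the $L^2$ norm, $K$ for constants, and
$$\|f\|_\kappa^2=\int\frac{|\hat f(\xi)|^2\,d\xi}{\xi^2+\kappa^2},\qquad \chi(t)=e^t-1-t,$$
$$\mu=1-h^2\lambda,\qquad\mu_\kappa=1-h^2\kappa^2,\qquad\zeta=\lambda-\kappa^2.$$
Let $\mathcal D=\mathbb C\setminus(-\infty,\kappa^2]$, and take $\operatorname{Re}z>0$ there. A *Pick function* is a holomorphic function off the real axis with $f(\bar\lambda)=\overline{f(\lambda)}$ and $\operatorname{Im}f\cdot\operatorname{Im}\lambda\ge0$.

The spectral problem of a row is [1]
$$y_{n+1}-2a_ny_n+\mu y_{n-1}=0,\qquad a_n=1-h^2u_n.\tag{3}$$
The Casoratian $y_ny'_{n+1}-y_{n+1}y'_n$ of two solutions is a constant multiple of $\mu^n$. Since $|1-hz|<|1+hz|$, this gives the following fact, even for complex $a_n$.

**(U)** For $\mu\ne0$, up to a factor, at most one solution has $y_{n+1}/y_n\to1-hz$ as $n\to+\infty$. At most one has $y_{n+1}/y_n\to1+hz$ as $n\to-\infty$.

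A solution at $\lambda=\kappa^2$ with ratios $r_n=(1-h\kappa)e^{-hw_n}$ exists precisely when
$$2a_n=(1-h\kappa)e^{-hw_n}+(1+h\kappa)e^{hw_{n-1}}.\tag{4}$$
This is a lattice version of the Miura map
$$2u=w'-2\kappa w-w^2.\tag{5}$$

**Proposition 2.1:** (i) If $h\to0$ and $w^h\to w$ in $L^2$, the potentials given by (4) converge in $H^{-1}$ to the one given by (5).

(ii) There is an absolute $\varepsilon>0$ such that, whenever $\|u\|_\kappa\le\varepsilon\sqrt\kappa$, equation (4), and likewise (5), has a solution with $\|w\|\le K\|u\|_\kappa$. If $u^h\to u$ within this ball, these solutions converge in $L^2$. Conversely, $\|w\|\le\sqrt\kappa$ implies $\|u\|_\kappa\le K\|w\|$.

**Proof.** Equation (4) reads $2u=\mathcal K_hw-Q_h(w)$, where
$$\mathcal K_hw=\frac{w_n-w_{n-1}}h-\kappa(w_n+w_{n-1}),\qquad Q_h(w)=\frac{(1-h\kappa)\chi(-hw_n)+(1+h\kappa)\chi(hw_{n-1})}{h^2}.$$
Note that $h|w_n|\le\sqrt h\,\|w\|$. In (i), therefore, $Q_h(w^h)\to w^2$ in $L^1$, while $\mathcal K_hw^h\to w'-2\kappa w$ in $H^{-1}$.

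The symbol of $\mathcal K_h$ has squared modulus $4\kappa^2+4(h^{-2}-\kappa^2)\sin^2(h\xi/2)$. A step function has a fixed fraction of its $L^2$ norm in $|\xi|\le\pi/h$. Hence $\mathcal K_h$ is invertible on step functions, and $\|\mathcal K_hw\|_\kappa\asymp\|w\|$. Since $\|f\|_\kappa\le K\kappa^{-1/2}\|f\|_{L^1}$,
$$\|Q_h(w)-Q_h(v)\|_\kappa\le K\kappa^{-1/2}(\|w\|+\|v\|)\|w-v\|\qquad(\|w\|,\|v\|\le\sqrt\kappa).$$
This gives the converse bound. It also shows that $w=\mathcal K_h^{-1}(2u+Q_h(w))$ is solved by contraction, with a uniformly Lipschitz solution map. The same argument applies to (5). For convergence, compare $w^h$ with the cell averages of $w$, using (i) and the Lipschitz bound. $\bullet$

Suppose $a_n>0$ and $u\in\ell^2$. For $\mu>0$, the substitution $v_n=a_n^{1/2}\mu^{-n/2}y_n$ turns (3) into $\mathcal Jv=\mu^{-1/2}v$. Here $\mathcal J$ is the Jacobi matrix with zero diagonal and off-diagonal entries $(4a_na_{n+1})^{-1/2}$. Its spectrum is symmetric, and its essential spectrum is $[-1,1]$.

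Call the row *regular* if $\|\mathcal J\|<\mu_\kappa^{-1/2}$. Equivalently, no $\lambda\in[\kappa^2,h^{-2})$ gives a solution $v\in\ell^2$. By constancy of the Casoratian, a value of $\lambda$ is excluded as soon as some solution $v$ decays at one end and grows at the other.

Every $w\in\ell^2$ gives a regular row through (4). Indeed, the positive solution with ratios $r_n$ gives $\|\mathcal J\|\le\mu_\kappa^{-1/2}$ by Schur's test, and it decays at $+\infty$ and grows at $-\infty$.

For a regular row, let $\nu_n$ be the spectral measure, at site $n$, of the restriction of $\mathcal J$ to $[n,\infty)$. Put
$$R_n(\lambda)=\frac1{2a_n}\int\frac{d\nu_n(t)}{1-\mu t^2},\qquad \rho_n=\mu R_{n+1},\qquad\sigma_n=1/R^-_n,\tag{6}$$
where $R_n^-$ is defined in the same way from $(-\infty,n]$. These functions are holomorphic on $\mathcal D$ and near $\kappa^2$. The Schur complement formula gives $R_n^{-1}=2a_n-\mu R_{n+1}$, and similarly for $R_n^-$. So both $\rho_n$ and $\sigma_n$ solve
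$$X_{n-1}(2a_n-X_n)=\mu.\tag{7}$$
They are the ratios $y_{n+1}/y_n$ of the *Weyl solutions* $y^+$ and $y^-$.

As $|n|\to\infty$, the translated half-line matrices converge strongly to the free one. Hence $\rho_n\to1-hz$ and $\sigma_n\to1+hz$, locally uniformly in $\lambda$. With $\delta_n=\rho_n-(1-hz)$, equation (7) becomes
$$(1+hz)\delta_{n-1}=\rho_{n-1}\big(\delta_n-2(a_n-1)\big).$$
This recursion is contracting for large $|n|$, so $\sum|\delta_n|^2$ converges locally uniformly. In particular, every regular row comes from a unique $w\in\ell^2$, with $r_n=\rho_n(\kappa^2)$.

Finally, set
$$F_n=(r_n-\rho_n)/h,\qquad G_n=(\sigma_n-r_n)/h.\tag{8}$$
By (6), these are strictly increasing Pick functions on $(\kappa^2,\infty)$. They are positive there, because $F_n(\kappa^2)=0$ and $hG_n(\kappa^2)$ is the reciprocal of a positive diagonal entry of the whole-line resolvent.

## 3 The energy and the Jost solution

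The product $(1+hz)R_{n+1}$ avoids $(-\infty,0]$. It is positive for real $\lambda$, and otherwise it is the quotient of $\rho_n$ and $1-hz$, which lie in the same open half plane. Let $\epsilon_n$ be its principal logarithm, so that $\rho_n=(1-hz)e^{\epsilon_n}$. Define
$$j_n=(1-hz)\chi(\epsilon_n)+(1+hz)\chi(-\epsilon_n)=\rho_n+R_{n+1}^{-1}-2+2hz\epsilon_n,$$
$$J_n(\lambda)=h^{-1}\sum_{i\ge n}j_i,\qquad E(\lambda)=h^{-1}\sum_{i\in\mathbb Z}j_i.$$
The sums converge locally uniformly. Since $\epsilon_n(\kappa^2)=-hw_n$,
$$E(\kappa^2)=\|w\|^2\big(1+O(\eta_0^{1/2})\big)\quad\text{if }\eta_0=h\min\{E(\kappa^2),\|w\|^2\}\text{ is small}.\tag{9}$$
Substituting $R_{n+1}^{-1}=2-h(b_{n+2}-b_n)-\rho_{n+1}$ in $j_n$ gives $2z\epsilon_n=\Theta_{n+1}-\Theta_n$, where
$$\Theta_n=b_n+b_{n+1}+\delta_n/h-J_n.$$
Thus the *Jost solution*
$$f_n=(1-hz)^n\exp(\Theta_n/2z)\tag{10}$$
is a multiple of $y^+$. The next result controls it near the spectrum, uniformly in $h$.

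**Proposition 3.1:** The function $-J_n$ is a Pick function, and $0\le J_n(\lambda)\le E(\kappa^2)$ for $\kappa^2\le\lambda<h^{-2}$.

**Proof.** Take $z=z_1-iz_2$ with $z_1,z_2>0$. Then $\vartheta=\arg\mu\in(0,\pi)$, and it must be shown that $\operatorname{Im}J_n\ge0$. By (6), $\theta_n=\arg\rho_n\in(\vartheta,\pi)$. Let $A_n=\operatorname{Im}\rho_n$. The imaginary and real parts of $\rho_{n+1}+\mu/\rho_n=2a_{n+1}$ give
$$A_{n+1}=|\mu|\sin(\theta_n-\vartheta)/|\rho_n|,\qquad 2a_{n+1}=A_{n+1}\big(\cot\theta_{n+1}+\cot(\theta_n-\vartheta)\big).$$
As $a_{n+1}>0$, the second identity gives $\theta_n+\theta_{n+1}<\pi+\vartheta$. The first, with $A_n=|\rho_n|\sin\theta_n$, gives
$$2\log|\rho_n|=\log|\mu|+\log\frac{A_n}{A_{n+1}}+\log\frac{\sin(\theta_n-\vartheta)}{\sin\theta_n}.$$
Put $t_n=A_n/(hz_2)$, $\theta_*=\arg(1-hz)$ and
$$\Gamma(\theta)=\frac{2z_1}{z_2}\theta-\log\frac{\sin(\theta-\vartheta)}{\sin\theta}.$$
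Then
$$\frac{\operatorname{Im}j_n}{hz_2}=(t_n-\log t_n)-(t_{n+1}-\log t_{n+1})+\Gamma(\theta_n)-\Gamma(\theta_*).$$
Summing, and using $t_i\to1$,
$$\frac{\operatorname{Im}J_n}{z_2}=(t_n-1-\log t_n)+\sum_{i\ge n}\big(\Gamma(\theta_i)-\Gamma(\theta_*)\big).$$
The first term is nonnegative. For the sum, note that
$$\Gamma'(\theta)=\frac{2z_1}{z_2}-\frac{\sin\vartheta}{\sin\theta\,\sin(\theta-\vartheta)}$$
vanishes exactly at $\theta_*$ and at $\theta^*=\pi+\vartheta-\theta_*>\theta_*$. So $\Gamma$ decreases, increases and then decreases again. Terms with $\theta_i\le\theta^*$ are therefore nonnegative.

If $\theta_i>\theta^*$, then $\theta_{i+1}<\pi+\vartheta-\theta_i<\theta_*$. Since $\Gamma(\theta)+\Gamma(\pi+\vartheta-\theta)$ is constant,
$$\Gamma(\theta_i)+\Gamma(\theta_{i+1})\ge\Gamma(\theta^*)+\Gamma(\theta_*)\ge2\Gamma(\theta_*).$$
Pairing each such term with its successor proves that the sum is nonnegative.

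On $[\kappa^2,h^{-2})$ every $j_i$ is nonnegative, and $J_n$ is nonincreasing because $-J_n$ is a Pick function. This gives the bounds. $\bullet$

## 4 Discretizations: the Cauchy problem

In terms of $\gamma_n=1-hq+h(\tilde b_n-b_{n+1})$, the step (2) becomes
$$\gamma_{n-1}(2a_n-\gamma_n)=1-h^2q^2,\qquad\gamma_n\to1-hq\quad(|n|\to\infty).\tag{11}$$
The new row satisfies
$$2\tilde a_n=2a_{n+1}-\gamma_{n+1}+\gamma_{n-1},\qquad\tilde a_n\gamma_n=a_n\gamma_{n-1}.\tag{12}$$
By (11) and (12), the Darboux map
$$(Ty)_n=(y_{n+1}-\gamma_ny_n)/(hq)$$
takes solutions of (3) to solutions for the new row. It multiplies Casoratians by $1-\lambda/q^2$.

For a complete time step, let $T$ be the composition of these maps. It multiplies Casoratians by $g(z)g(-z)$. Also $(Ty^\pm)_n/y^\pm_n\to g(\mp z)$ as $|n|\to\infty$, when $\mu g(z)g(-z)\neq0$.

**Proposition 4.1:** Let $b$ be regular, and let $g$ be admissible with all $|q_i|>\kappa$. Then the time step has a unique solution, and the final row is real and regular. Moreover $\tilde E=E$. If $\mu g(z)g(-z)\ne0$, then $Tf=g(-z)\tilde f$ and $Ty^-$ is a multiple of $\tilde y^-$.

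**Proof.** The reflection $b_n\mapsto-b_{-n}$ preserves regularity and replaces $q$ by $-q$ in (2). So for existence, uniqueness and regularity it suffices to treat one real $q>0$, or one conjugate pair with $\operatorname{Re}q>0$.

If $hq=1$, then $\gamma=0$, since $\gamma_{n-1}\ne0$ would force $\gamma_i=2a_i$ for all $i\ge n$. The step is then a shift. Otherwise (11) and (U) show that $\gamma_n=\rho_n(q^2)$ is the unique solution.

For real $q$, the sign of $\gamma_n$ is constant by (6). Hence (12) gives $\tilde a_n>0$ and $\tilde a-1\in\ell^2$.

For nonreal $q$, the numbers $A_n=\operatorname{Im}\gamma_n$ are nonzero and of one sign. The first Darboux map sends $\overline{y^+}$ to a nowhere vanishing solution at $\lambda=\bar q^2$, with ratios
$$\gamma'_n=\bar\gamma_nA_{n+1}/A_n.$$
By (U), this is the unique solution of (11) for the second step. Now $\gamma_{n+1}+\gamma_n'$ is real and $\gamma_n\gamma'_n$ is positive. So the final row and the composite Darboux map are real. Applying (12) twice gives $\tilde a_n>0$ and $\tilde a-1\in\ell^2$.

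For $\lambda\in[\kappa^2,h^{-2})$ other than $q^2$, the map on pairs $(y_n,y_{n+1})$ is bounded in $n$ and has constant nonzero determinant. It therefore creates no eigenfunction. At $\lambda=q^2$ the new row has a solution with ratios $\mu/\gamma_n\to1+hq$. The corresponding $v$ decays at $-\infty$ and grows at $+\infty$. Thus the new row is regular.

Now consider the complete step. By (U), $Ty^\pm$ is a multiple of $\tilde y^\pm$. The boundary conditions in (2) imply that $\tilde\Theta_n-\Theta_n$ tends to $0$ as $n\to+\infty$, and to $E-\tilde E$ as $n\to-\infty$. Since $(Tf)_n/f_n\to g(-z)$ at both ends, the first limit gives $Tf=g(-z)\tilde f$. The second gives $\tilde E=E$ for generic real $\lambda\in(\kappa^2,h^{-2})$, and hence everywhere. $\bullet$

Exchanging the rows in (2) replaces $q$ by $-q$. The backward step is thus the step for $g(-z)$, with the factors in reverse order, and the solution exists for all $m\in\mathbb Z$.

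It remains to make contact with full lattice KdV. Put $Y_n=\big(y_n,\ (y_{n+1}-y_n)/h+b_{n+1}y_n\big)^{\mathsf T}$. A single step acts on $Y_n$ by the lattice KdV Lax matrix
$$\frac1q\begin{pmatrix}1&0\\q+b_n&1\end{pmatrix}\begin{pmatrix}0&1\\ \lambda-q^2&0\end{pmatrix}\begin{pmatrix}1&0\\q-\tilde b_n&1\end{pmatrix}.$$
For $g=1+kz^3$ the $q_i$ are the cube roots of $1/k$. Take the nonreal pair first, and call the rows $b=b^0,b^1,b^2,b^3=\tilde b$. Suppress $n$, and set
$$s_1=q_1+q_2+b^0-b^2,\qquad s_2=q_2+q_3+b^1-b^3.$$
Multiplying the three matrices and using $\sum q_i=0$ gives the real matrix
$$M=k\begin{pmatrix}\Sigma+\Delta-\tilde b(\lambda+\beta)&\lambda+\beta\\ *&\Sigma-\Delta+b(\lambda+\beta)\end{pmatrix},$$
$$\beta=s_1s_2-q_2^2,\qquad\Sigma+\Delta=-s_2(\beta+q_1^2),\qquad\Sigma-\Delta=-s_1(\beta+q_3^2).$$
The entry $*$ is fixed by $\det M=1-k^2\lambda^3$, and $\Sigma^2=k^{-2}+\Delta^2+\beta^3$. This is the Lax matrix of [1, section 4], provided that $\Sigma$ is the positive root.

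To check the sign, take $\lambda=q_1^2$. There $M$ annihilates the Weyl solution $y^-$, and its adjugate annihilates $Ty^+$, a nonzero multiple of $\tilde y^+$. The first rows give
$$\frac{\Sigma+\Delta}{\lambda+\beta}=\tilde b_n-b_{n+1}-\frac{\sigma_n-1}h,\qquad\frac{\Sigma-\Delta}{\lambda+\beta}=\tilde b_{n+1}-b_n+\frac{\tilde\rho_n-1}h.$$
Since $\sigma_n$ and $-\tilde\rho_n$ are nonconstant Pick functions, imaginary parts give $\Sigma\pm\Delta>0$.

Conversely, let $k\ne h^3$, and take a real solution of Schiff's equations over the row $b$, with $\beta$, $\Delta$ and $\tilde b_n-b_{n+1}$ tending to $0$ as $|n|\to\infty$. At $\lambda=q_i^2$ the kernel of $M$ is a solution of (3) whose ratios tend to $1-hq_i$ at both ends. By (U) it is a Weyl solution. So the Möbius map $\lambda\mapsto\tilde b_n-(\Sigma+\Delta)/(\lambda+\beta)$ is prescribed at three points, and this determines $\tilde b_n$. To summarize:

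**Proposition 4.2:** For $g=1+kz^3$, the solution of Proposition 4.1 solves full lattice KdV. If $k\ne h^3$, its rows are the only ones compatible with that system and the boundary conditions just stated.

## 5 Birkhoff factorization across the spectrum

Three facts from function theory will be needed. Put $\tau(\lambda)=1/\cos(\frac12\arg\zeta)$ on $\mathcal D$.

**(P1)** Suppose a sequence of Pick functions is holomorphic and uniformly bounded on a real interval $I$. Then it satisfies $|f(\lambda)|\le K_R/|\operatorname{Im}\lambda|$ on $|\lambda|\le R$, and a subsequence converges locally uniformly on $(\mathbb C\setminus\mathbb R)\cup I$.

**(P2)** If $f$ is holomorphic on $\mathcal D$, nonnegative on $(\kappa^2,\infty)$, and $f$ or $-f$ is a Pick function, then $|f(\lambda)|\le\tau f(\kappa^2+|\zeta|)$.

Both follow from the standard integral representations [15]. For (P2) one uses $|\zeta+t|\ge(|\zeta|+t)/\tau$ for $t\ge0$.

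**(M)** If $v\ge0$ is continuous and subharmonic on a closed disc, the value of $\sqrt v$ at the centre is at most $16$ times its mean over the disc.

This is the Hardy–Littlewood inequality (see [16]). To prove it on the unit disc, let $m=\max(1-|\lambda|)^4v$ be attained at distance $d$ from the boundary. On the disc of radius $d/2$ about that point, $v\le16m/d^4$. The submean inequality gives
$$\frac m{d^4}\le\frac4{\pi d^2}\cdot\frac{4\sqrt m}{d^2}\int\sqrt v,$$
and $v(0)\le m$ finishes the proof.

For $w\in L^2(\mathbb R)$ and real $\zeta>0$, consider
$$(p\varphi')'=\zeta p\varphi,\qquad p(x)=\exp\Big(-2\kappa x-2\int_0^xw\Big).\tag{13}$$

**Proposition 5.1:** Up to factors, (13) has one positive decreasing solution $\varphi_+$ on $[0,\infty)$ and one positive increasing solution $\varphi_-$ on $(-\infty,0]$. The quantities
$$F_w=-\varphi_+'(0)/\varphi_+(0),\qquad G_w=\varphi_-'(0)/\varphi_-(0)$$
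extend to Pick functions on $\mathcal D$, and $F_w/z,\ G_w/z\to1$ as $\lambda\to+\infty$. If $h\to0$ and $w^h\rightharpoonup w$ weakly in $L^2$, then $F_0\to F_w$ and $G_0\to G_w$ locally uniformly on $\mathcal D$.

**Proof.** Let $I_\ell$ be the set of values $-\varphi'(0)/\varphi(0)$ of nonzero solutions with $\varphi(\ell)\ge0\ge\varphi'(\ell)$. These are nested compact intervals in $(0,\infty)$. Their intersection corresponds to the positive decreasing solutions on $[0,\infty)$.

Since $|\int_0^xw|\le\|w\|\sqrt{|x|}$, we have $\int_0^\infty p^{-1}=\infty$. So each such solution has $p\varphi'\to0$, any two have zero Wronskian, and $I_\ell$ shrinks to a point. On the left, $\int_{-\infty}^0p=\infty$ forces $\varphi\to0$ with $p\varphi'$ bounded, and the same argument applies.

Rescaling $x$ by $\sqrt\zeta$ makes $p$ tend to $1$ locally uniformly as $\zeta\to\infty$. The limit points of $F_w/\sqrt\zeta$ and $G_w/\sqrt\zeta$ then lie in $[\tanh\ell,\coth\ell]$ for every $\ell$. This proves the asymptotics.

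On the lattice, put $p_0=1$ and $p_n=p_{n-1}r_{n-1}^2/\mu_\kappa$. Weak convergence implies that $p_n\to p$ locally uniformly, and $r_n\to1$ uniformly. By (7), both $X_n=p_nF_n$ and $X_n=-p_nG_n$ satisfy
$$X_{n-1}=\frac{X_n+h\zeta p_n/r_{n-1}}{1+hr_{n-1}X_n/(\mu_\kappa p_n)}.$$
The matrices of these Möbius maps form an Euler scheme, with locally uniformly convergent coefficients, for the linear system that governs $X=-p\varphi'/\varphi$. Their products over bounded intervals therefore converge.

Since $F_n>0$, every limit point of $F_0$ lies in every $I_\ell$. Similarly $G_0\to G_w$. Now (P1) extends the convergence to $\mathcal D$. Every $w$ is a limit of step functions, so $F_w$ and $G_w$ are always Pick functions. $\bullet$

In [1], the factor $Y$ of the loop is holomorphic inside a circle. Here its first row will be entire, and the remaining conditions will be imposed off the cut.

For $w\in L^2$ and $\Phi\in\mathcal O$, a *factorization of* $(w,\Phi)$ is a pair of entire functions $C(\lambda),D(\lambda)$ such that
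$$\Psi^+=D-F_wC,\qquad\Psi^-=D+G_wC$$
have the following two properties.

1. For large $|\lambda|$ in $\mathcal D$, $|\Psi^\pm e^{\pm\Phi(z)}|\le e^{K\tau}$.
2. $\Psi^+>0$ on $(\kappa^2,\infty)$, and $\Psi^+\Psi^-=(F_w+G_w)/\Xi$. Here $\Xi$ is a Pick function on $\mathcal D$, positive on $(\kappa^2,\infty)$, with $\Xi/2z\to1$ as $\lambda\to+\infty$.

**Proposition 5.2:** A pair $(w,\Phi)$ has at most one factorization.

**Proof.** Given two, consider the entire function
$$W=D_1C_2-C_1D_2=\frac{\Psi_1^+\Psi_2^--\Psi_1^-\Psi_2^+}{F_w+G_w}.$$
The factors $e^{\pm\Phi}$ cancel in the numerator. By property 1, and (P2) applied to $1/(F_w+G_w)$,
$$|W|\le e^{K\tau}|\zeta|^{-1/2}\quad\text{for large }|\zeta|.$$
The mean of $\sqrt\tau$ over a disc with centre $\zeta$ and radius $|\zeta|/2$ is bounded. Applying (M) to $\log^+|W|$ shows that $W$ is bounded. It tends to zero along the positive axis, so $W=0$.

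It follows that $\eta=\Psi_1^+/\Psi_2^+=\Psi_1^-/\Psi_2^-$ satisfies $(C_1,D_1)=\eta\,(C_2,D_2)$. So $\eta$ is meromorphic on $\mathbb C$.

By property 2, $\eta^2=\Xi_2/\Xi_1$, which avoids $(-\infty,0]$ on $\mathcal D$. As $\eta>0$ on $(\kappa^2,\infty)$, we get $\operatorname{Re}\eta>0$ throughout $\mathcal D$. Hence $1/(1+\eta)$ is a bounded entire function. So $\eta$ is constant, and the asymptotics of $\Xi_1,\Xi_2$ give $\eta=1$. $\bullet$

When the factorization exists, write $D[w,\Phi]$ for the value $D(\kappa^2)$.

## 6 The continuum limit

Take a sequence of regular rows with $h\to0$. Apply to each the step for an admissible polynomial $g$, where the zeros of $g$ tend to infinity and $\Omega_g\to\Omega\in\mathcal O$. The degree of $g$ is unrestricted, so $g$ may represent many time steps.

Such polynomials exist for every $\Omega$: take the Taylor polynomials of $e^\Omega$ and remove any imaginary zeros.

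**Proposition 6.1:** If $w^h\rightharpoonup w$ weakly in $L^2$, then the new rows satisfy $\tilde w^h\rightharpoonup\tilde w$, where $\tilde w$ depends only on $w$ and $\Omega$. Explicitly, $(w,xz+\Omega)$ has a factorization for every real $x$, and
$$\exp\Big(-\kappa x-\int_0^x\tilde w\Big)=\frac{D[w,xz+\Omega]}{D[w,\Omega]}.\tag{14}$$

**Proof.** By (9) and conservation of $E$, the $\tilde w^h$ are bounded in $L^2$. Pass to a subsequence with a weak limit $\tilde w$. It suffices to prove (14) for this limit.

*Lattice identities.* Fix $x$ and let $n=\lfloor x/h\rfloor$. For solutions $y$ of (3) on the initial row, write
$$\big(\mu^ng(z)g(-z)\big)^{-1/2}(Ty)_n=D\,y_0+C\,\frac{y_1-r_0y_0}h.$$
The coefficients $C,D$ are holomorphic in $\lambda$ on any fixed disc, far enough along the sequence. Inserting the Weyl solutions with $y_0^\pm=1$ gives
$$\Psi^+=D-F_0C,\qquad\Psi^-=D+G_0C.$$
Proposition 4.1 and (10) give
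$$\Psi^+=\exp\Big(-n\tanh^{-1}(hz)-\Omega_g(z)+\frac{c-H}{2z}\Big),\qquad H=\tilde J_n-J_0+\tilde F_n-F_0.\tag{15}$$
Here $c=(\tilde r_n-r_0)/h+\tilde b_n+\tilde b_{n+1}-b_0-b_1$ is real and independent of $\lambda$. Comparing Casoratians gives
$$\Psi^+\Psi^-=(F_0+G_0)/(\tilde F_n+\tilde G_n).\tag{16}$$

Apply Proposition 5.1 to $w^h$ and to $\tilde w^h(\cdot+nh)$. It shows that $F_0,G_0,\tilde F_n,\tilde G_n$ converge on $\mathcal D$. By Proposition 3.1 and (P1), so do $J_0$ and $\tilde J_n$, along a further subsequence.

All these functions, and the reciprocals of $F_0+G_0$ and $\tilde F_n+\tilde G_n$, obey the bound in (P1). Since $C=(\Psi^--\Psi^+)/(F_0+G_0)$ and $D=\Psi^++F_0C$, it follows that
$$\log^+|C|,\ \log^+|D|\ \le\ \frac{|c|}{2|z|}+\frac{K_R}{|\operatorname{Im}\lambda|}\qquad(1\le|\lambda|\le R).$$

*A bound for $c$.* For $R\ge4$, apply (M) on discs of radius $R/4$ centred on $|\lambda|=R/2$, and then use the maximum principle. This gives
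$$\log^+|C|,\ \log^+|D|\ \le\ 512\,|c|/\sqrt R+K'_R\qquad(|\lambda|\le R/2).\tag{17}$$
At $\lambda_0=z_0^2=\kappa^2+1$, equations (15) and (16) give $\log\Psi^\pm=\pm c/2z_0+O(1)$. If $|c|\to\infty$ along a subsequence, then
$$\log|C(\lambda_0)|=|c|/2z_0+O(1).$$
This contradicts (17) once $\sqrt R>1024z_0$. Hence $c$ is bounded.

*Passage to the limit.* By (17), along a further subsequence $c$ converges and $C,D$ converge locally uniformly to entire functions. Equations (15) and (16) pass to the limit, with phase $\Phi=xz+\Omega$. Property 2 then follows from Proposition 5.1.

The limits of $J_0$ and $\tilde J_n$ are nonnegative and bounded on $(\kappa^2,\infty)$. So (P2) and Proposition 5.1 give, for large $|\lambda|$,
$$|H|\le K\tau|z|,\qquad|(F_w+G_w)/\Xi|\le K\tau^2.$$
This proves property 1. The limit is therefore the unique factorization of $(w,xz+\Omega)$.

Finally, $F_0(\kappa^2)=0$, so on the lattice $D(\kappa^2)=\Psi^+(\kappa^2)$. By (15) this stays bounded away from zero. Its value at site $n$, divided by its value at site $0$, is $\tilde p_n^{1/2}$. That quotient tends to the left side of (14). $\bullet$

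Write $\tilde w=V_\Omega w$. Taking $w^h\to w$ strongly, (9) and conservation of $E$ give $\|\tilde w^h\|\to\|w\|$. Hence $\|V_\Omega w\|\le\|w\|$ for all $w$ and $\Omega$.

Proposition 6.1 needs only weak convergence, so it applies to the backward steps from the rows $\tilde w^h$. This gives $V_{-\Omega}V_\Omega w=w$, and therefore $\|V_\Omega w\|=\|w\|$. Weak convergence together with convergence of norms shows that $\tilde w^h\to V_\Omega w$ strongly whenever $w^h\to w$ strongly.

Now let $u^h\to u$ in $H^{-1}$. Choose $\kappa$ so large that Proposition 2.1(ii) applies. Both parts of that proposition then give the following.

**Proposition 6.2:** If $u^h\to u$ in $H^{-1}$, the zeros of $g$ tend to infinity and $\Omega_g\to\Omega$, then $\tilde u^h$ converges in $H^{-1}$. The limit $S_\Omega u$ depends only on $u$ and $\Omega$.

**Proof of Theorem 1.1.** Composing steps gives $S_{\Omega+\Omega'}=S_\Omega S_{\Omega'}$, and $g=1$ gives $S_0=\mathrm{id}$.

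Suppose $(\Omega_i,u_i)\to(\Omega,u)$. Choose, for each $i$, a sufficiently accurate lattice approximation to $u_i$, $\Omega_i$ and $S_{\Omega_i}u_i$. Proposition 6.2, applied to this diagonal sequence, gives $S_{\Omega_i}u_i\to S_\Omega u$. So the action is jointly continuous.

*Part (a).* The equation of the hierarchy is the compatibility condition for
$$\psi_{xx}=(\lambda-2u)\psi,\qquad\psi_t=B\psi_x-\tfrac12B_x\psi.$$
Here $B$ is a polynomial in $\lambda$, $u$ and the $x$-derivatives of $u$, and it equals $\omega(z)/z$ when $u=0$.

For a Schwartz solution, this pair has the classical Jost solutions $\psi^\pm=e^{\mp(xz+t\omega(z))}m^\pm$, normalized by $m^\pm\to1$ as $x\to\pm\infty$. They satisfy $m^\pm\to1$ as $|z|\to\infty$ in $\operatorname{Re}z\ge0$ [17].

Take $\kappa$ large, with $\kappa^2$ above all eigenvalues, and put $w(t)=-\kappa-\partial_x\log\psi^+|_{\lambda=\kappa^2}$. This is the unique $L^2$ solution of (5), since any such solution produces an eigenfunction decaying at $+\infty$. For $\lambda>\kappa^2$, the quotients of $\psi^\pm$ by $\psi^+|_{\lambda=\kappa^2}$ are the solutions $\varphi_\pm$ of (13).

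Let $D$ and $C$ be the solutions of the Lax pair for which $(\psi,\ \psi_x+(\kappa+w)\psi)$ equals $(1,0)$ and $(0,1)$, respectively, at the origin. They are entire in $\lambda$, and
$$\Psi^\pm=\psi^\pm(x,t)/\psi^\pm(0,0).$$
Property 1 follows from $m^\pm\to1$. Property 2 follows from constancy of the Wronskian, with $\Xi=F_{w(t,\cdot+x)}+G_{w(t,\cdot+x)}$. So $(C,D)$ is the factorization of $(w(0),xz+t\omega)$. Equation (14) now gives $V_{t\omega}w(0)=w(t)$, which proves (a).

*Part (b) for $s=-1$.* For small $h$ and $k$ the initial row is regular and the zeros of $g_k$ exceed $\kappa$ in modulus. Proposition 4.1 then gives the global solution.

Let $(h,k)\to0$ and $t'\to t$ along any sequence. The polynomial representing $m=\lfloor t'/k\rfloor$ steps has phase $m\Omega_{g_k}\to t\omega$. Proposition 6.2 gives
$$u^{h,k}(t')\to S_{t\omega}u_0.\tag{18}$$
Since the sequence is arbitrary, the convergence is locally uniform in $t$. For the other values of $s$ it suffices to prove (18) in $H^s$.

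*Part (b) for $-1<s<0$.* For $\kappa\le\kappa'\le1/2h$, apply Proposition 2.1(ii), equation (9) and conservation of $E(\kappa'^2)$, all with $\kappa'$ in place of $\kappa$. They give
$$\|u^{h,k}(t)\|_{\kappa'}\le K\|u^{h,k}(0)\|_{\kappa'}.$$
For $\kappa'\ge1/2h$, step functions satisfy $\|f\|_{\kappa'}\asymp\|f\|/\kappa'$, so the inequality holds for all $\kappa'\ge\kappa$. Integrating its square against $\kappa'^{\,2s+1}d\kappa'$ over $[L,\infty)$, where $L\ge\kappa$, gives
$$\int(\xi^2+L^2)^s|\hat u^{h,k}(t)|^2\,d\xi\le K\int(\xi^2+L^2)^s|\hat u^{h,k}(0)|^2\,d\xi.$$
The right side tends to zero as $L\to\infty$, uniformly along the convergent sequence of data. High frequencies are therefore uniformly small in $H^s$, and (18) holds in $H^s$.

*Part (b) for $s=0$.* The conserved quantity
$$E(h^{-2})=2h^{-1}\sum_n(a_n-1-\log a_n)$$
is $O(h^2)$. So $a_n\to1$ uniformly, and $E(h^{-2})=h^2\|u\|^2(1+o(1))$ on every row. Thus $\|u^{h,k}(t')\|\to\|u_0\|$, and (18) holds weakly in $L^2$.

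In particular, $S_{t\omega}$ does not increase the $L^2$ norm. Neither does its inverse $S_{-t\omega}$, so the norm is preserved. Hence (18) holds strongly in $L^2$. $\bullet$

## 7 Concluding Remarks

The formal continuum limit of full lattice KdV has been replaced by a convergence theorem, and the theorem extends to every flow of the hierarchy. Only the product of the polynomials used in successive steps enters Proposition 6.2. Variable time steps, and changes of method from one step to the next, are therefore covered as well.

For KdV the regularity cannot be lowered. Convergence for all data in $H^s$ with $s<-1$ would, by the diagonal argument of section 6, give a continuous extension of the flow to $H^s$. Molinet [18] showed that there is none. The restriction to the line is also essential for the hierarchy as a whole, since the periodic fifth order flow has no continuous extension below $L^2$ [19].

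Two questions are not settled here. The proof is by compactness and gives no rate of convergence. It also treats only the Euler step in space, and so does not cover the second order spatial scheme of [1, section 5]. An analogue of Proposition 3.1 for that spectral problem would be the natural first step.
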